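\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\End}{\operatorname{End}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bK}{\mathbf K}
\newcommand{\sN}{\mathsf N}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

\begin{document}

\title[Freidel-Maillet type presentations in arbitrary affine type]{Freidel-Maillet type presentations of quantum affine algebras of arbitrary type}
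\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baseilhac has shown that Terwilliger's alternating central extension of the positive part of $U_q(\widehat{sl_2})$ is defined by one quadratic equation of Freidel-Maillet type for a $2\times2$ matrix. We extend this theorem to every affine type, twisted or not, every non-trivial finite dimensional module $V$, and every $q$ that is not a root of unity. The Freidel-Maillet algebra built on the R-matrix of $V$ is the tensor product of the positive part $U^+$ with a polynomial algebra, which is its center. We also obtain, in all affine types: (a) an explicit generating function for the center; (b) for generic $q$, PBW bases of $U^+$ made of entries of the K-matrix; (c) an R-matrix presentation of the whole quantum affine algebra; (d) a reflection equation presentation of a central extension of each generalized $q$-Onsager algebra.
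\end{abstract}

\maketitle

\section{Introduction}
The positive part $U^+$ of a quantum affine algebra $U$ is usually given by Chevalley generators and $q$-Serre relations. For $\widehat{sl_2}$, a quite different description is available. It rests on two results.

\smallskip
$\bullet$ Inside Rosso's $q$-shuffle algebra \cite{Ro}, Terwilliger found four families of `alternating' words, three of which give a Poincar\'e-Birkhoff-Witt (PBW) basis of $U^+$ \cite{T1}. He then took the commutation relations among the four families as the definition of an algebra, the alternating central extension. He proved that it is isomorphic to $U^+\otimes\F[z_1,z_2,\dots]$ \cite{T2}.

\smallskip
$\bullet$ Baseilhac arranged the four families into a $2\times2$ matrix $K(u)$. He proved that Terwilliger's relations are equivalent to a single equation
\[
R(u/v)\,K_1(u)\,R^{(0)}K_2(v)=K_2(v)\,R^{(0)}K_1(u)\,R(u/v),
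\]
where $R(u)$ is the six-vertex R-matrix and $R^{(0)}$ is diagonal \cite[Theorem 3.1]{B1}; see also \cite{B2}. Such equations go back to Freidel and Maillet \cite{FM}.

\smallskip
The introduction of \cite{B1} raises the questions of higher rank and of a universal K-matrix. Still for $\widehat{sl_2}$, Ruan \cite{Ru} has constructed solutions of every spin. He observed that Lusztig's quasi R-matrix solves an equation of the same form, and conjectured that the two constructions agree. For the vector representation of $\widehat{sl_n}$, the expected answer can be read from the RTT relations among root generators (see \cite{N}) and from Schiffmann's decomposition of the Hall algebra of the cyclic quiver \cite{Sch}. We know of no Freidel-Maillet type presentation of $U^+$ for other types or other modules. Producing a solution is the easier half of the problem. The main point is to show that the quadratic equation gives a \emph{complete} set of relations.

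The main result of this paper, Theorem \ref{thm:main}, does so in general. Let $U$ be of any affine type, let $V$ be any non-trivial finite dimensional module, possibly reducible, and assume that $q$ is not a root of unity. Then the Freidel-Maillet algebra $\cA(V)$ of Definition \ref{def:A} satisfies
\begin{equation}\label{intro}
\cA(V)\cong U^+\otimes\cZ .
\end{equation}
Here $\cZ$ is a polynomial algebra with $\dim\End_U(V)$ generators for each positive multiple of the null root, and it is the center of $\cA(V)$. More precisely, every solution with leading term $1$, over any algebra, is an image of the quasi R-matrix times a factor that commutes with this image (Proposition \ref{prop:class}). Four further results are derived from this.

\smallskip
(a) A closed formula in terms of $K(u)$ gives free generators of $\cZ$, hence a presentation of $U^+$ itself. See Proposition \ref{prop:gamma}.

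(b) For generic $q$, suitable entries of the K-matrix give a PBW basis of $U^+$, in any order. See Theorem \ref{thm:pbw}.

(c) Two K-matrices and one mixed equation present a central extension of the whole algebra $U$, at arbitrary level. See Theorem \ref{thm:full}.

(d) Deforming $R^{(0)}$ turns the equation into a reflection equation, and replaces $U^+$ in (\ref{intro}) by a generalized $q$-Onsager algebra. See Theorem \ref{thm:ons}.

\smallskip
R-matrix presentations as in (c) were introduced in \cite{RS}. They have been matched with the other presentations for the vector representations of classical types, see e.g. \cite{DF,JLM,LP}. For an arbitrary module, the analogous statement is due to Wendlandt for Yangians \cite{W}, and to Gautam, Rupert and Wendlandt for $\hbar$-adic quantum groups of finite type \cite{GRW}, where work on quantum loop algebras is announced. The shape of (\ref{intro}), with a center governed by the commutant of $V$, is modelled on these two papers. They argue through the classical limit. Our proof instead uses the fact that a level zero module has no non-trivial highest weight vector, and therefore applies to numerical values of $q$. Result (d) is known in rank one \cite{BS,T4,BG}, and related results hold for the twisted $q$-Yangians of type AI \cite{MRS,Lu}. Its extension to higher rank is among the directions proposed in \cite{BG}.

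Some restriction on $q$ is necessary in (\ref{intro}), see Remark \ref{rem:root}, but we do not determine what happens at general roots of unity. Result (b) is proved only for $q$ an indeterminate, and (d) only for quantum symmetric pairs of split type.

\medskip
{\bf Notation 1.1.} {\it $\F$ is a field of characteristic $0$, and $q\in\F^\times$ is not a root of unity. Let $\mathfrak g$ be an affine Kac-Moody algebra with Cartan matrix $(a_{ij})_{i,j\in I}$, simple roots $\alpha_i$, root lattice $Q$ and positive cone $Q_+$. We set $(\alpha_i,\alpha_j)=d_ia_{ij}$ with coprime positive integers $d_i$, and $q_i=q^{d_i}$, $\theta_i=q_i^{-1}-q_i$. The linear forms $\hgt,\rho$ on $Q$ are given by $\hgt\alpha_i=1$, $\rho(\alpha_i)=d_i$. The null root $\delta$ has positive coefficients and height $h\geq2$. The algebra $U=U_q(\mathfrak g)$, without derivation, has generators $E_i,F_i,k_i^{\pm1}$; see Appendix \ref{apA}.}

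\medskip
{\bf Notation 1.2.} {\it $\Lambda$ is the lattice of all $\mu\in\mathbb QQ/\mathbb Q\delta$ with $(\mu,\alpha_i)\in d_i\mathbb Z$ for all $i$, and $\bar\beta\in\Lambda$ is the class of $\beta\in Q$. A module is a finite dimensional $U$-module of type $1$. Thus $V=\bigoplus_{\mu\in\Lambda}V_\mu$, where $k_i$ acts on $V_\mu$ by $q^{(\alpha_i,\mu)}$. Throughout, $(V,\pi)$ is a module that is non-trivial, meaning that it has a non-zero weight. We write $\cC=\End_U(V)$, and $\End(V)_\gamma$ for the operators that add $\gamma$ to weights. We assume that $\F$ contains a root of $q$ for which $q^{(\mu,\nu)}$ is defined on $\Lambda\times\Lambda$. This is only a convenience, see (\ref{conj}).}

\section{The quasi R-matrix and a universal Freidel-Maillet type equation}\label{sec2}
In this section, the quasi R-matrix is characterized by a linear relation, and a universal equation is deduced from it. Then we prove the lemma on level zero modules on which the main theorem depends.

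\subsection{The quasi R-matrix}
Define linear maps $\partial_i,\partial_i'$ on $U^-$ by
\begin{equation}\label{partial}
[E_i,y]=k_i\,\partial_i(y)-\partial_i'(y)\,k_i^{-1}.
\end{equation}
One has $\partial_i\partial'_j=\partial'_j\partial_i$. The Drinfeld pairing $U^-\times U^+\to\F$ satisfies
\begin{equation}\label{pairing}
\langle1,1\rangle=1,\qquad \langle y,E_ix\rangle=-\langle\partial_iy,x\rangle,\qquad\langle y,xE_i\rangle=-\langle\partial'_iy,x\rangle ,
\end{equation}
and it is non-degenerate (Appendix \ref{apB}). Consequently:
\begin{equation}\label{nondeg}
\text{an element of $U^-$ killed by all $\partial_i$, or by all $\partial_i'$, is a scalar.}
\end{equation}

For an algebra $A$, let $U\hot A$ be the algebra of formal sums of elements of $U_\gamma\otimes A$, $\gamma\in Q$, with finitely many terms above any given height. Call $Y$ \emph{triangular} if $Y=\sum_{\beta\in Q_+}Y_\beta$ with $Y_\beta\in U^-_{-\beta}\otimes A$. We say that $Y$ \emph{carries} $x$ to $x'$ if $xY=Yx'$.

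Let $\Theta_\beta\in U^-_{-\beta}\otimes U^+_\beta$ be the canonical element of the pairing. The quasi R-matrix $\Theta=\sum_\beta\Theta_\beta=1+\sum_i\theta_iF_i\otimes E_i+\cdots$ commutes with $k_i\otimes k_i$ and satisfies
\begin{align}
(E_i\otimes1+k_i\otimes E_i)\,\Theta&=\Theta\,(E_i\otimes1+k_i^{-1}\otimes E_i),\label{ThE}\\
(F_i\otimes k_i^{-1}+1\otimes F_i)\,\Theta&=\Theta\,(F_i\otimes k_i+1\otimes F_i).\label{ThF}
\end{align}
See \cite[Theorem 4.1.2]{L} or \cite[Lemma 7.1]{J}. The proof uses only (\ref{partial}), (\ref{pairing}) and their analogs for $F_i$.

\begin{lem}\label{lem:uniq}
Let $x_i,x_i'\in U^-U^0\otimes A$. If two triangular elements with the same term $Y_0$ both carry $E_i\otimes1+x_i$ to $E_i\otimes1+x_i'$ for all $i$, then they are equal.
\end{lem}
\begin{proof}
Otherwise, their difference has a non-zero component $D_\beta$ with $\beta\ne0$ of minimal height. In degree $\alpha_i-\beta$ the relation gives $[E_i\otimes1,D_\beta]=0$. By (\ref{partial}) and the triangular decomposition, $D_\beta$ is killed by all $\partial_i\otimes\id$. This contradicts (\ref{nondeg}).
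\end{proof}

Let $\sigma$ be the antiautomorphism of $U$ that fixes $E_i,F_i$ and inverts $k_i$. Let $\omega$ be the automorphism that exchanges $E_i,F_i$ and inverts $k_i$. By (\ref{ThE}), (\ref{ThF}) and Lemma \ref{lem:uniq},
\begin{equation}\label{sym}
(\sigma\otimes\sigma)\Theta=\Theta,\qquad(\omega\otimes\omega)\Theta=\Theta_{21}.
\end{equation}

\subsection{The universal equation}
For triangular $Y$, put $Y^\pm_{13}=\sum_\beta(1\otimes k_{\pm\beta}\otimes1)(Y_\beta)_{13}$. When $i$ is fixed, $E_{[a]},F_{[a]},k_{[a]}$ denote $E_i,F_i,k_i$ in the $a$-th tensor factor. Comparing weights, one sees that
\begin{equation}\label{rule}
Y^\pm_{13}\ \text{ commutes with }\ k_{[2]},\quad k_{[1]}^{\mp1}E_{[2]},\quad k_{[1]}^{\pm1}F_{[2]}.
\end{equation}
The following is a form of the Yang-Baxter equation; compare \cite[Chapter 7]{J} and \cite{Ru}.

\begin{prop}\label{prop:univ}
In $U\hot(U\hot U)$ one has
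\begin{equation}\label{univ}
\Theta_{12}\,\Theta^+_{13}\,\Theta_{23}=\Theta_{23}\,\Theta^-_{13}\,\Theta_{12}.
\end{equation}
\end{prop}
\begin{proof}
Put $b^\pm=E_{[2]}+k_{[2]}^{\pm1}E_{[3]}$. By (\ref{ThE}), $\Theta_{13}^\pm$ carries $E_{[1]}+k_{[1]}k_{[2]}^{\pm1}E_{[3]}$ to $E_{[1]}+k_{[1]}^{-1}k_{[2]}^{\pm1}E_{[3]}$. Combine this with (\ref{rule}) and with (\ref{ThE}) for $\Theta_{12}$. It follows that $\Theta_{12}\Theta_{13}^+$ carries $E_{[1]}+k_{[1]}b^+$ to $E_{[1]}+k_{[1]}^{-1}b^+$, and that $\Theta^-_{13}\Theta_{12}$ does the same with $b^-$. Now $\Theta_{23}$ carries $b^+$ to $b^-$. So Lemma \ref{lem:uniq}, with $A=U\hot U$, gives $\Theta_{23}^{-1}\Theta_{12}\Theta^+_{13}\Theta_{23}=\Theta^-_{13}\Theta_{12}$.
\end{proof}

\subsection{Level zero modules}
In formulas that take place in $\End(V)$, we omit $\pi$.

\begin{lem}\label{lem:V}
{\rm(i)} All $E_i,F_i$ act non-trivially on $V$, and so does $k_\beta-k_\beta^{-1}$ whenever $\bar\beta\neq0$.

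{\rm(ii)} If $X\in\End(V)$ commutes with all $E_i$, then $X\in\cC$.

{\rm(iii)} If $[E_i,X]=k_iY$ for some $i$, with $X\in\End(V)$ and $Y\in\cC$, then $Y=0$.
\end{lem}
\begin{proof}
(i) If $k_\beta^2=1$ on $V$, then conjugation by $k_\beta^2$ shows that $E_j=0$ whenever $(\beta,\alpha_j)\neq0$. If $E_i$ or $F_i$ vanishes, then $k_i^2=1$. As the Dynkin diagram is connected, we would get $k_j^2=1$ for all $j$, and $V$ would be trivial. Both claims follow.

For the rest, make $\End(V)$ a module by $x\cdot X=\sum x_{(2)}X\mathcal S^{-1}(x_{(1)})$, where $\mathcal S$ is the antipode:
\[
E_i\cdot X=[E_i,X]k_i^{-1},\qquad F_i\cdot X=F_iX-k_i^{-1}Xk_iF_i,\qquad k_i\cdot X=k_iXk_i^{-1}.
\]
Its invariants form $\cC$.

(ii) We may assume that $X\neq0$ has a weight $\mu$. It is a highest weight vector for each $U_{q_i}(sl_2)$, so $(\mu,\alpha_i)\geq0$ for all $i$. Since $(\mu,\delta)=0$, all these numbers vanish. Hence $X$ spans a trivial module for each $U_{q_i}(sl_2)$.

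(iii) The invariant $Y$ equals $E_i\cdot X$. By complete reducibility over $U_{q_i}(sl_2)$, the image of $E_i$ contains no non-zero invariant.
\end{proof}

\section{A Freidel-Maillet type presentation in arbitrary affine type}\label{sec3}
In this section, the algebra $\cA(V)$ is defined and the main theorem is proved. Then the center is described explicitly, and the result is compared with \cite{B1}.

\subsection{The quadratic algebra}
As in \cite{B1}, we use the principal gradation. Let $\pi_u$ be the representation with $\pi_u(x)=u^{\hgt\beta}\pi(x)$ for $x\in U_\beta$. Define
\[
\bK(u)=(\pi_u\otimes\id)\Theta,\qquad T(u/v)=(\pi_u\otimes\pi_v)\Theta=1+\frac vu\sum_i\theta_iF_i\otimes E_i+\cdots .
\]
Let $R^{(0)}$ act on $V_\mu\otimes V_\nu$ by $q^{(\mu,\nu)}$, and set
\[
R(u)=T(u)\,(R^{(0)})^{-1},\qquad \widehat R(u)=(R^{(0)})^{-1}\,T(u).
\]
By (\ref{ThE}) and (\ref{ThF}), $R(u/v)$ carries the coproduct to its opposite in $\pi_u\otimes\pi_v$, so it is the usual R-matrix of $V$. Consider the Freidel-Maillet type equation
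\begin{equation}\label{FM}
R(u/v)\,K_1(u)\,R^{(0)}K_2(v)=K_2(v)\,R^{(0)}K_1(u)\,\widehat R(u/v).
\end{equation}
It is read coefficientwise in $u,v$, and is unchanged if $T(u)$ is multiplied by an invertible scalar series. Note that
\begin{equation}\label{conj}
(R^{(0)})^{\mp1}X_1(R^{(0)})^{\pm1}=X\otimes k_{\pm\beta}\qquad\text{for }X\in\End(V)_{-\bar\beta}.
\end{equation}
Applying $\pi_u\otimes\pi_v\otimes\id$ to (\ref{univ}) therefore shows that $\bK(u)$ solves (\ref{FM}).

A series $K(u)=1+\sum_{n\geq1}K^{(n)}u^{-n}$ with $K^{(n)}\in\End(V)\otimes A$ is called \emph{normalized}. It is called \emph{admissible} if moreover
\[
K(u)=\sum_{\beta\in Q_+}K^\beta u^{-\hgt\beta}\qquad\text{with}\quad K^\beta\in\End(V)_{-\bar\beta}\otimes A .
\]
The $K^\beta$ are unique, because $\beta$ is determined by $\hgt\beta$ and $\bar\beta$. Admissible series form a group, and $\bK(u)$ is admissible. For such series, (\ref{conj}) shows that (\ref{FM}) can be written with integer powers of $q$ only.

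\begin{defn}\label{def:A}
$\cA(V)$ is the algebra generated by the entries of the coefficients $K^\beta$, $\beta\neq0$, of an admissible series $K(u)$, with defining relations (\ref{FM}).
\end{defn}

Fix a basis $C_1,\dots,C_r$ of $\cC$, and put
\[
\cZ=\F[z_{a,m}\mid1\leq a\leq r,\ m\geq1],\qquad Z(u)=1+\sum_{a,m}C_a\otimes z_{a,m}\,u^{-mh}.
\]

\begin{thm}\label{thm:main}
For every affine type and every non-trivial module $V$, the assignment $K(u)\mapsto Z(u)\bK(u)$ defines an algebra isomorphism
\[
\cA(V)\longrightarrow U^+\otimes\cZ .
\]
It identifies the center of $\cA(V)$ with $\cZ$.
\end{thm}

\subsection{All normalized solutions}
Let $A$ be any algebra. For $e\in A$, we also write $e$ for $1\otimes e\in\End(V)\otimes A$. For a homomorphism $\phi:U^+\to A$, put $\bK^\phi(u)=(\id\otimes\phi)\bK(u)$.

\begin{lem}\label{lem:lin}
If a normalized series $K(u)$ solves (\ref{FM}), then there are $e_i\in A$ such that
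\begin{equation}\label{lin}
(vE_i+k_ie_i)\,K(v)=K(v)\,(vE_i+k_i^{-1}e_i)\qquad(i\in I).
\end{equation}
\end{lem}
\begin{proof}
Take the coefficient of $u^{-1}$ in (\ref{FM}), and project the first tensor factor on $\End(V)_{-\bar\alpha_i}$. Let $X$ be the corresponding component of $K^{(1)}$. The weights $\bar\alpha_i$ are distinct and non-zero, so (\ref{conj}) gives
\begin{equation}\label{first}
\big(v\theta_i(F_i)_1(E_i)_2+X_1(k_i)_2\big)K_2(v)=K_2(v)\big(v\theta_i(F_i)_1(E_i)_2+X_1(k_i^{-1})_2\big).
\end{equation}
The coefficient of $v^0$ reads $X_1(k_i-k_i^{-1})_2=-\theta_i(F_i)_1[E_i,K^{(1)}]_2$. By Lemma \ref{lem:V}(i), some linear form on $\End(V)$ takes the value $1$ on $k_i-k_i^{-1}$. Applying it to the second factor, we get $X=\theta_iF_i\otimes e_i$ for some $e_i\in A$. Insert this in (\ref{first}) and cancel the non-zero factor $\theta_i(F_i)_1$.
\end{proof}

\begin{lem}\label{lem:fact}
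Let a normalized series $K(u)$ and elements $e_i\in A$ satisfy (\ref{lin}). Then $E_i\mapsto e_i$ defines a homomorphism $\phi:U^+\to A$. The coefficients of $\mathsf Z(u)=K(u)\bK^\phi(u)^{-1}$ lie in $\cC\otimes A'$, where $A'$ is the centralizer of $\phi(U^+)$ in $A$.
\end{lem}
\begin{proof}
Let $S_{ij}$ be a $q$-Serre polynomial and $\beta=(1-a_{ij})\alpha_i+\alpha_j$ its degree. By (\ref{lin}), $K(v)$ carries $S_{ij}(vE+ke)$ to $S_{ij}(vE+k^{-1}e)$. By (\ref{prim}) and $S_{ij}(E)=0$, these two elements equal $k_\beta\otimes S_{ij}(e)$ and $k_\beta^{-1}\otimes S_{ij}(e)$. The constant term in $v$ gives
\[
(k_\beta-k_\beta^{-1})\otimes S_{ij}(e)=0 .
\]
As $(\beta,\beta)=2d_i(1-a_{ij})+2d_j>0$, we have $\bar\beta\neq0$. So $S_{ij}(e)=0$ by Lemma \ref{lem:V}(i), and $\phi$ exists.

By (\ref{ThE}), $\bK^\phi(v)$ also satisfies (\ref{lin}). Hence $\mathsf Z(v)=\sum_n\mathsf Z^{(n)}v^{-n}$ commutes with $vE_i+k_ie_i$, that is,
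\[
[E_i,\mathsf Z^{(n+1)}]=-[k_ie_i,\mathsf Z^{(n)}]\qquad(n\geq0).
\]
Suppose $\mathsf Z^{(n)}\in\cC\otimes A$, which holds for $n=0$. Then the right side is $-k_iY$ with $Y=[e_i,\mathsf Z^{(n)}]\in\cC\otimes A$. Applying linear forms on $A$ and Lemma \ref{lem:V}(iii), we get $Y=0$. So $\mathsf Z^{(n)}\in\cC\otimes A'$, and $\mathsf Z^{(n+1)}$ commutes with all $E_i$. By Lemma \ref{lem:V}(ii), $\mathsf Z^{(n+1)}\in\cC\otimes A$, and the induction proceeds.
\end{proof}

\begin{prop}\label{prop:class}
The normalized solutions of (\ref{FM}) over $A$ are exactly the products $\mathsf Z(u)\bK^\phi(u)$, where $\phi:U^+\to A$ is a homomorphism and $\mathsf Z(u)$ is a normalized series over $\cC\otimes A$ whose entries commute with each other and with $\phi(U^+)$. The pair $(\phi,\mathsf Z)$ is unique.
\end{prop}
\begin{proof}
By the two lemmas, every normalized solution has the form $\mathsf Z\bK^\phi$ with $\mathsf Z$ over $\cC\otimes A'$. For any such product, $\mathsf Z_1(u)$ and $\mathsf Z_2(v)$ commute with $T$, $R^{(0)}$, $\bK^\phi_1$ and $\bK^\phi_2$. So (\ref{FM}) becomes
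\[
\mathsf Z_1(u)\mathsf Z_2(v)M=\mathsf Z_2(v)\mathsf Z_1(u)M,
\]
where $M$ is the common value of the two sides of (\ref{FM}) for $\bK^\phi$. As $M$ is invertible, this says exactly that the entries of $\mathsf Z$ commute. Finally, $K^{(1)}=\mathsf Z^{(1)}+\sum_i\theta_iF_i\otimes\phi(E_i)$, where $\mathsf Z^{(1)}$ has weight zero. So $K$ determines $\phi$, and then $\mathsf Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\bK^\phi$ is admissible, $\mathsf Z\bK^\phi$ is admissible if and only if $\mathsf Z$ is. As $\cC$ has weight zero, this means that $\mathsf Z$ is a series in $u^{-h}$. Thus, for every $A$, Proposition \ref{prop:class} identifies the homomorphisms $\cA(V)\to A$ with the homomorphisms $U^+\otimes\cZ\to A$, through the stated assignment. This proves the isomorphism.

It remains to show that the center of $U^+\cong U^-$ is $\F$. The center is graded, so let $y\in U^-_{-\beta}$ be central and non-zero. Fix $i$ and put $D=(q_i-q_i^{-1})\partial_i$. Then $D(F_i)=1$ and $D(xx')=D(x)x'+k_i^{-1}xk_iD(x')$. Let $n_i$ be maximal with $D^{n_i}y\neq0$, and put $s=1+q_i^2+\dots+q_i^{2n_i}\neq0$. Then
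\[
D^{n_i+1}(F_iy)=s\,D^{n_i}y,\qquad D^{n_i+1}(yF_i)=q^{(\alpha_i,\beta)}q_i^{-2n_i}s\,D^{n_i}y .
\]
Hence $(\alpha_i,\beta)=2d_in_i\geq0$ for all $i$. Since $(\delta,\beta)=0$, all $n_i$ vanish, and $y$ is a scalar by (\ref{nondeg}).
\end{proof}

The proof shows that most of the relations (\ref{FM}) are redundant. For $\widehat{sl_2}$, a reduction of this kind is Terwilliger's compact presentation \cite{T3}.

\begin{cor}\label{cor:compact}
Assume that $\cC=\F$ and that some vertex $\lambda$ of the convex hull of the weights of $V$ has multiplicity one. Let $g(u)$ be the diagonal entry of a normalized series $K(u)$ at $V_\lambda$. Then (\ref{FM}) holds if and only if (\ref{lin}) holds for some $e_i$ and $[g(u),g(v)]=0$.
\end{cor}
\begin{proof}
The line $V_\lambda\otimes V_\lambda$ is a full weight space, on which $R$ and $\widehat R$ act by the same invertible series. So the corresponding diagonal entry of (\ref{FM}) is $[g(u),g(v)]=0$. With Lemma \ref{lem:lin}, this gives one implication. Conversely, Lemma \ref{lem:fact} gives $K=z(u)\bK^\phi$, where $z(u)\in A'[[u^{-1}]]$. Then $g=z\mathbf g$, where the entry $\mathbf g$ of $\bK^\phi$ is invertible and $[\mathbf g(u),\mathbf g(v)]=0$. Hence $[z(u),z(v)]=0$, and Proposition \ref{prop:class} applies.
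\end{proof}

\subsection{Central elements}
In \cite{B1} the center is generated by a quantum determinant. For general $V$ we use a crossing relation instead, as is done for Yangians in \cite{W}. Put $N(\beta)=\frac12(\beta,\beta)-\rho(\beta)$. For an admissible series $X$, let $\sN^{\pm1}X=\sum_\beta q^{\pm N(\beta)}X^\beta u^{-\hgt\beta}$. With $t$ denoting transposition in a weight basis of $V$, define $\Gamma(u)$ by
\begin{equation}\label{gamma}
\Gamma(u)^t=\big(\sN^{-1}(K^{-1})\big)^t\,\big(\sN K\big)^t .
\end{equation}

\begin{prop}\label{prop:gamma}
In $\cA(V)$ one has $\Gamma=(\sN Z)(\sN^{-1}Z)^{-1}$. The coordinates of its non-constant coefficients in the basis $C_1,\dots,C_r$ freely generate the center. In particular, $U^+$ is presented by an admissible series subject to (\ref{FM}) and $\Gamma(u)=1$.
\end{prop}
\begin{proof}
Write $\Theta^\sigma_\beta=(\sigma\otimes\id)\Theta_\beta$. We first check that
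\begin{equation}\label{inv}
\Theta^{-1}=\sum_\beta(-1)^{\hgt\beta}q^{N(\beta)}\Theta_\beta^\sigma .
\end{equation}
For $\beta=\nu+\alpha_i$, relation (\ref{ThE}) gives $[E_i\otimes1,\Theta_\beta]=\Theta_\nu(k_i^{-1}\otimes E_i)-(k_i\otimes E_i)\Theta_\nu$. Apply $\sigma\otimes\id$ and move $k_i^{\pm1}$ across:
\[
-q^{(\alpha_i,\nu)}[E_i\otimes1,\Theta^\sigma_\beta]=\Theta^\sigma_\nu(k_i\otimes E_i)-(k_i^{-1}\otimes E_i)\Theta^\sigma_\nu .
\]
Since $N(\beta)-N(\nu)=(\alpha_i,\nu)$, the right side of (\ref{inv}) carries $E_i\otimes1+k_i^{-1}\otimes E_i$ to $E_i\otimes1+k_i\otimes E_i$. So does $\Theta^{-1}$, and Lemma \ref{lem:uniq} gives (\ref{inv}).

The map $y\mapsto\pi_u(\sigma y)^t$ is an algebra homomorphism on $U^-$. Apply it to the first factor of $\Theta\,\Theta^{-1}=1$. By (\ref{inv}), $\Theta$ goes to $(\sN^{-1}(\bK^{-1}))^t$ and $\Theta^{-1}$ goes to $(\sN\bK)^t$, both evaluated at $-u$. So (\ref{gamma}) equals $1$ for $K=\bK$.

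Now $N(\beta+m\delta)=N(\beta)+N(m\delta)$, and $Z$ has central entries and commutes with $\pi(U)$. Therefore $Z$ factors out of (\ref{gamma}), which gives the formula for $\Gamma$. The coefficient of $C_au^{-mh}$ in $\Gamma$ is
\[
(q^{-m\rho(\delta)}-q^{m\rho(\delta)})\,z_{a,m}+(\text{a polynomial without constant term in the }z_{b,m'},\ m'<m).
\]
The leading scalar is non-zero, and the remaining claims follow.
\end{proof}

\subsection{The case of $\widehat{sl_2}$}
\begin{example}
Let $V=\F^2$ with $E_1=F_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $F_1=E_0=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and $k_1=k_0^{-1}=\mathrm{diag}(q,q^{-1})$. A normalized series $K=\left(\begin{smallmatrix}g&w\\w'&g'\end{smallmatrix}\right)$ is admissible when $g,g'$ are even and $w,w'$ are odd in $u$. Here $\widehat R=R$. Up to scalar factors, $R(u)$ and $R^{(0)}$ are the matrices of \cite{B1} with $q$ replaced by $q^{-1}$.

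The K-matrix of \cite[Theorem 3.1]{B1} is the generic admissible series multiplied on the right by a constant antidiagonal matrix $J$. The matrix $J_1J_2$ commutes with $R(u)$, and conjugation by $J_1$ or $J_2$ inverts $R^{(0)}$ up to a scalar. So the algebra $\bar{\cA}_q$ of \cite{B1} is $\cA(\F^2)$ for the parameter $q^{-1}$. For $i=1$, relation (\ref{lin}) reads
\begin{equation}\label{sl2}
[e_1,w']=0,\qquad q[e_1,w]=u(g-g'),\qquad uw'=q^{-1}ge_1-qe_1g=q^{-1}e_1g'-qg'e_1 .
\end{equation}
These are the alternating relations that involve a Chevalley generator.
\end{example}

\begin{rem}\label{rem:root}
With the six-vertex R-matrix, equation (\ref{FM}) and the proof of Lemma \ref{lem:lin} make sense whenever $q^2\neq1$. If $q^2=-1$, then (\ref{sl2}) gives $[e_1^2,w]=0$, hence $[e_1^2,e_0]=0$. This relation fails in $U^+$, whose defining relations have degree $4$. So Theorem \ref{thm:main} does not extend to all roots of unity.
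\end{rem}

\section{Alternating PBW bases}\label{sec4}
In this section, we select entries of $\bK(u)$ that give PBW bases of $U^+$. Let $\F=\mathbb K(q)$, where $\mathbb K$ has characteristic $0$ and $q$ is an indeterminate. Assume that $V$ has a weight basis in which the matrices of $E_i,F_i$ are regular at $q=1$. Such modules exist in every affine type, for instance the level zero fundamental modules with their global bases \cite{Kas}.

At $q=1$ we obtain a representation $\bar\pi$ of $[\mathfrak g,\mathfrak g]$. The homogeneous elements of its kernel span an ideal of $\mathfrak g$ that does not contain $[\mathfrak g,\mathfrak g]$. Such an ideal is central \cite[Proposition 1.7]{Kac}. Hence $\bar\pi$ is injective on every root space. For each positive root $\beta$, we can therefore choose a set $P_\beta$ of matrix positions $(a,b)$ such that the forms $y\mapsto\bar\pi(y)_{ab}$ are a basis of $\mathfrak g_{-\beta}^*$.

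\begin{thm}\label{thm:pbw}
For any total order on the elements $\bK^\beta_{ab}$, with $\beta$ a positive root and $(a,b)\in P_\beta$, their ordered monomials form a basis of $U^+$.
\end{thm}
\begin{proof}
Through the pairing, view $x\in U^+$ as a function on words in the $F_i$. By the definition of $\Theta$, the function $\bK^\beta_{ab}$ takes the value $\pi(y)_{ab}$ on a word $y$ of degree $-\beta$, and vanishes on the other words. It is thus regular at $q=1$. The product of $U^+$ becomes the $q$-shuffle product \cite{Ro}: the value of $xx'$ on a word is a sum, over its splittings into two complementary subwords, of the products of the values of $x$ and $x'$, each multiplied by a power of $q$.

At $q=1$, the ordered monomials therefore become monomials in the matrix coefficients $\bar\pi(\cdot)_{ab}$, inside the graded dual of $U(\mathfrak n_-)$. By the classical PBW theorem, this dual is a polynomial algebra, freely generated by any homogeneous family that restricts to a basis of the graded dual of $\mathfrak n_-$. So the specialized monomials form a basis of it. Hence the original monomials are linearly independent. Their number in degree $\nu$ is $\dim U(\mathfrak n_-)_{-\nu}$, which equals $\dim U^+_\nu$ \cite[Theorem 33.1.3]{L}.
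\end{proof}

Adjoining the $z_{a,m}$ gives a PBW basis of $\cA(V)$. Using $\omega$ and the triangular decomposition gives one of $U$, which extends \cite[Theorem 6.1]{B1} to all affine types.

\begin{example}
For the vector representation of $\widehat{sl_n}$, the non-zero entries of the $\bK^\beta$ are the functions dual to the cyclic words $F_{i+l}\cdots F_{i+1}F_i$, with indices modulo $n$. One may take all off-diagonal entries and any $n-1$ of the diagonal ones. For $n=2$ these are the three families of alternating words used in \cite{T1}.
\end{example}

\section{A presentation of the whole quantum affine algebra}\label{sec5}
In this section, $\F$ and $V$ are again arbitrary. We now keep the middle factor of (\ref{univ}) and evaluate the outer ones. Let $V^\omega$ be the module given by $\pi\circ\omega$, which has the same commutant $\cC$. Put $\bar\bK(v)=(\pi_v\otimes\id)\Theta_{21}$. By (\ref{sym}), $\bar\bK(u^{-1})$ is the image under $\id\otimes\omega$ of the series $\bK(u)$ attached to $V^\omega$.

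\begin{defn}
$\cU(V)$ is the algebra generated by commuting invertible elements $t_i$, $i\in I$, and by the entries of the coefficients of two series $K(u)$, $\bar K(u)$, subject to the following relations.

{\rm(i)} $K(u)$ and $\bar K(u^{-1})$ are admissible solutions of (\ref{FM}), for $V$ and $V^\omega$ respectively.

{\rm(ii)} Both series commute with all $\pi(k_i)\otimes t_i$.

{\rm(iii)} With $T^\pm(u)=\sum_\beta u^{-\hgt\beta}(\pi\otimes\pi)(\Theta_\beta)\otimes t_{\pm\beta}$ and $t_\beta=\prod_it_i^{n_i}$ for $\beta=\sum_in_i\alpha_i$,
\begin{equation}\label{mixed}
K_1(u)\,T^+(u/v)\,\bar K_2(v)=\bar K_2(v)\,T^-(u/v)\,K_1(u).
\end{equation}
\end{defn}

These play the role of the relations of \cite{RS}, with the diagonal constant terms of the L-operators split off. The central element $t_\delta$ in $T^\pm$ accounts for the shift by the level. Let $\bar\cZ$ and $\bar Z(u^{-1})$ be a second copy of $\cZ$ and $Z(u)$.

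\begin{thm}\label{thm:full}
The assignment $t_i\mapsto k_i$, $K\mapsto Z\bK$, $\bar K\mapsto\bar Z\bar\bK$ defines an algebra isomorphism
\[
\cU(V)\longrightarrow U\otimes\cZ\otimes\bar\cZ .
\]
\end{thm}
\begin{proof}
The image of (\ref{univ}) under $\pi_u\otimes\id\otimes\pi_v$ is (\ref{mixed}) for $\bK,\bar\bK$. So the assignment defines a homomorphism. We construct its inverse.

Theorem \ref{thm:main} for $V$ and $V^\omega$ gives homomorphisms $\phi:U^+\to\cU(V)$ and $\bar\phi:U^-\to\cU(V)$, with factorizations $K=\mathsf Z\bK^\phi$ and $\bar K=\bar{\mathsf Z}\bar\bK^{\bar\phi}$. Put $e_i=\phi(E_i)$ and $f_i=\bar\phi(F_i)$. Since $h\geq2$,
\[
K(u)=1+u^{-1}\sum_i\theta_iF_i\otimes e_i+\cdots,\qquad\bar K(v)=1+v\sum_i\theta_iE_i\otimes f_i+\cdots .
\]
By (ii), $t_ie_jt_i^{-1}=q^{(\alpha_i,\alpha_j)}e_j$ and $t_if_jt_i^{-1}=q^{-(\alpha_i,\alpha_j)}f_j$. The $\pi(F_i)$ are linearly independent, and so are the $\pi(E_i)$. Hence the coefficients of $u^{-1}$ and of $v$ in (\ref{mixed}) give, respectively,
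\begin{align}
(e_i+vE_it_i)\,\bar K(v)&=\bar K(v)\,(e_i+vE_it_i^{-1}),\label{ma}\\
(f_i+u^{-1}F_it_i^{-1})\,K(u)&=K(u)\,(f_i+u^{-1}F_it_i).\label{mb}
\end{align}
The coefficient of $v$ in (\ref{ma}) is $[e_i,f_j]=\delta_{ij}(t_i-t_i^{-1})/(q_i-q_i^{-1})$. So $\phi$ and $\bar\phi$ extend to a homomorphism $U\to\cU(V)$ with $k_i\mapsto t_i$.

It follows that $\bK^\phi$ and $\bar\bK^{\bar\phi}$ also satisfy (ii) and (iii), hence (\ref{ma}) and (\ref{mb}). Therefore $\mathsf Z(u)$ commutes with $k_it_i$ and with $f_i+u^{-1}F_it_i^{-1}$. Since it commutes with $\pi(U)$, it commutes with $t_i$ and then with $f_i$. In the same way, $\bar{\mathsf Z}(v)$ commutes with $t_i$ and $e_i$. Both series can now be factored out of (\ref{mixed}), which becomes $[\mathsf Z_1(u),\bar{\mathsf Z}_2(v)]=0$. This yields a homomorphism $U\otimes\cZ\otimes\bar\cZ\to\cU(V)$ with $Z\mapsto\mathsf Z$ and $\bar Z\mapsto\bar{\mathsf Z}$. It is inverse to the given one on generators.
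\end{proof}

By Proposition \ref{prop:gamma}, $U$ itself is obtained by imposing $\Gamma=1$ for both series.

\section{Generalized $q$-Onsager algebras}\label{sec6}
In this section, Theorem \ref{thm:main} is deformed by parameters $c=(c_i)\in\F^I$. Let $O_c\subset U$ be the subalgebra generated by
\[
B_i=E_i+c_ik_iF_i\qquad(i\in I),
\]
filtered by the length of words in the $B_i$. Then $O_0=U^+$. If all $c_i\neq0$, $O_c$ is the generalized $q$-Onsager algebra \cite{BB}, realized as a coideal subalgebra \cite{Ko}. Put $B_i'=\sigma(B_i)$.

\subsection{The universal K-matrix}
The two lemmas below are versions of known results on tensor K-matrices \cite{BW,KY,AV}. The first is Sklyanin's dressing \cite{Sk}, and the proof of the second follows the star product idea of Kolb and Yakimov \cite{KY}. We give proofs in order to cover our conventions and all values of $q$ and $c$.

Given $b=(b_i)\in A^I$, a \emph{$c$-intertwiner for $b$} is a triangular $Y$ with $Y_0=1$ that carries $B_i\otimes1+k_i\otimes b_i$ to $B'_i\otimes1+k_i^{-1}\otimes b_i$ for all $i$. By Lemma \ref{lem:uniq}, there is at most one. Let $\omega_c:U^+\to U$ be the homomorphism $E_i\mapsto c_ik_iF_i$, and put
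\[
\Xi=(\id\otimes\omega_c)\Theta,\qquad\Xi'=(\sigma\otimes\sigma)\Xi .
\]

\begin{lem}\label{lem:dress}
Let $Y$ be a $c$-intertwiner for $b$. Then $\Theta_{12}Y^+_{13}\Xi_{12}$ is a $c$-intertwiner for $(B_i\otimes1+k_i\otimes b_i)$, and $\Xi'_{12}Y^-_{13}\Theta_{12}$ is a $c$-intertwiner for $(B'_i\otimes1+k_i^{-1}\otimes b_i)$.
\end{lem}
\begin{proof}
Fix $i$ and drop it from the notation. Consider
\begin{align*}
x_0&=E_{[1]}+k_{[1]}E_{[2]}+c\,k_{[1]}F_{[1]}+c\,k_{[1]}k_{[2]}F_{[2]}+k_{[1]}k_{[2]}b,\\
x_1&=E_{[1]}+k_{[1]}^{-1}E_{[2]}+c\,k_{[1]}F_{[1]}k_{[2]}^2+c\,k_{[1]}k_{[2]}F_{[2]}+k_{[1]}k_{[2]}b,\\
x_2&=E_{[1]}+k_{[1]}^{-1}E_{[2]}+c\,F_{[1]}k_{[1]}^{-1}k_{[2]}^2+c\,k_{[1]}k_{[2]}F_{[2]}+k_{[1]}^{-1}k_{[2]}b,\\
x_3&=E_{[1]}+k_{[1]}^{-1}E_{[2]}+c\,F_{[1]}k_{[1]}^{-1}+c\,k_{[1]}^{-1}k_{[2]}F_{[2]}+k_{[1]}^{-1}k_{[2]}b.
\end{align*}
The first claim is that $\Theta_{12}Y^+_{13}\Xi_{12}$ carries $x_0$ to $x_3$. By (\ref{ThE}) and (\ref{ThF}), $\Theta_{12}$ carries $x_0$ to $x_1$. Next, $Y^+_{13}$ carries $x_1$ to $x_2$. Indeed, it commutes with the second and fourth terms by (\ref{rule}), and the other three terms are handled by the relation defining $Y$.

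It remains to see that $\Xi_{12}$ carries $x_2$ to $x_3$. This identity is polynomial in the $c_j$ in each degree, so we may assume all $c_j\neq0$. Then $\omega_c$ extends to an automorphism of $U$, with $F_j\mapsto c_j^{-1}E_jk_j^{-1}$ and $k_j\mapsto k_j^{-1}$. So $\Xi$ commutes with $k_{[1]}^{-1}k_{[2]}$, which handles the last term. The image of (\ref{ThE}) under $\id\otimes\omega_c$ handles the first and fourth terms. The image of (\ref{ThF}), multiplied on the right by $c\,k_{[1]}^{-1}k_{[2]}$, handles the second and third.

For the second claim, note that $(\sigma\otimes\id)Y$ is a $c$-intertwiner for $b$ over $A^{op}$. Apply the first claim to it, and then the antihomomorphism $\sigma\otimes\sigma\otimes\id$, using (\ref{sym}).
\end{proof}

\begin{lem}\label{lem:exist}
The map $E_i\mapsto B_i$ induces an isomorphism $U^+\cong\gr O_c$. There is a $c$-intertwiner $\mathcal K$ for $(B_i)$ over $O_c$. Its component $\mathcal K_\beta$ has filtration degree at most $\hgt\beta$, with leading term $\Theta_\beta$.
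\end{lem}
\begin{proof}
Define operators on $U^-$ by $\ell_i(y)=-\partial_iy-c_iF_iy$ and $\ell'_i(y)=-\partial'_iy-c_iyF_i$. By (\ref{partial}),
\[
\partial_i(yF_j)-\partial_i(y)F_j=\delta_{ij}\frac{k_i^{-1}yk_i}{q_i-q_i^{-1}}=\partial'_j(F_iy)-F_i\partial'_j(y).
\]
Hence $\ell_i$ commutes with $\ell'_j$ for all $i,j$. Let $M$ be the graded dual of $U^-$, filtered by height, and let $\epsilon\in M$ be the counit. Let $L_i,L_i'$ be the transposes of $\ell_i,\ell'_i$ on $M$. Note that $L_i\epsilon=L'_i\epsilon$. A triangular $Y$ is the same thing as a linear map $M\to A$. Separating the terms in $k_i$ and $k_i^{-1}$ by (\ref{partial}), we see that $Y$ is a $c$-intertwiner for $b$ if and only if
\begin{equation}\label{LR}
Y(\epsilon)=1,\qquad Y(L_im)=b_iY(m),\qquad Y(L'_im)=Y(m)b_i\qquad(m\in M).
\end{equation}

Let $D$ be the algebra generated by the $L_i$, filtered by length. By (\ref{nondeg}) and induction, the words of length at most $n$ in the $L_i$, applied to $\epsilon$, span $M_{\leq n}$. The same holds for the $L'_i$, which commute with $D$. Therefore $a\mapsto a\epsilon$ is a bijection $D\to M$ that identifies the filtrations. Its inverse $\mathcal K:M\to D$ satisfies (\ref{LR}) with $b_i=L_i$.

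On $\gr M=M$, the generators of $\gr D$ act by the transposes of the $-\partial_i$. By (\ref{pairing}), the bijection $\Theta:M\to U^+$ turns these into the left multiplications by the $E_i$. Thus $\gr D\cong U^+$, and $\mathcal K$ has leading term $\Theta$. It remains to identify $D$ with $O_c$.

Since $\gr D\cong U^+$, the algebra $D$ is presented by relations $S_{ij}(L)=(\text{lower terms})$. As $D$ is graded by $Q/2Q$, these relations can be taken homogeneous. They then have no constant term, because $(1-a_{ij})\alpha_i+\alpha_j\notin2Q$. So $L_i\mapsto0$ defines a character of $D$, which maps $\mathcal K$ to a $c$-intertwiner for $b=0$. Lemma \ref{lem:dress} then gives a $c$-intertwiner $Y$ for $(B_i)$ over $U$. By (\ref{LR}), $a\mapsto Y(a\epsilon)$ is a homomorphism $D\to U$ with $L_i\mapsto B_i$. Its image is $O_c$. It is injective, because on components of top height it induces the identity of $U^+$.
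\end{proof}

\subsection{The reflection algebra}
Define
\[
R^{(c)}(uv)=R^{(0)}\,(\pi_u\otimes\pi_v)\Xi,\qquad \widehat R^{(c)}(uv)=(\pi_u\otimes\pi_v)(\Xi')\,R^{(0)}.
\]
Both are power series in $(uv)^{-1}$ with constant term $R^{(0)}$, to which they reduce for $c=0$. Let $\cA_c(V)$ be defined as $\cA(V)$, with (\ref{FM}) replaced by the reflection equation
\begin{equation}\label{RE}
R(u/v)\,K_1(u)\,R^{(c)}(uv)\,K_2(v)=K_2(v)\,\widehat R^{(c)}(uv)\,K_1(u)\,\widehat R(u/v).
\end{equation}

\begin{thm}\label{thm:ons}
For every affine type, every non-trivial module $V$ and every $c\in\F^I$, the assignment $K(u)\mapsto Z(u)\,(\pi_u\otimes\id)\mathcal K$ defines an algebra isomorphism
\[
\cA_c(V)\longrightarrow O_c\otimes\cZ .
\]
It identifies the center of $\cA_c(V)$ with $\cZ$.
\end{thm}
\begin{proof}
The element $\mathcal K$ carries the first family in Lemma \ref{lem:dress}, for $b_i=B_i$, to the second. So Lemmas \ref{lem:dress} and \ref{lem:uniq} give, as in Proposition \ref{prop:univ},
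\[
\Theta_{12}\,\mathcal K^+_{13}\,\Xi_{12}\,\mathcal K_{23}=\mathcal K_{23}\,\Xi'_{12}\,\mathcal K^-_{13}\,\Theta_{12}.
\]
By (\ref{conj}), the admissible series $(\pi_u\otimes\id)\mathcal K$ solves (\ref{RE}). So does its product with $Z(u)$, and we obtain a homomorphism $\Phi:\cA_c(V)\to O_c\otimes\cZ$.

Filter $\cA_c(V)$ by giving degree $n$ to the entries of $K^{(n)}$, and give degree $mh$ to $z_{a,m}$. By Lemma \ref{lem:exist}, $\Phi$ respects the filtrations. The coefficient of $u^{-m}v^{-n}$ in (\ref{RE}) has degree at most $m+n$. Its part of degree $m+n$ is the same coefficient of (\ref{FM}), since each power of $(uv)^{-1}$ lowers the degree by two. Hence there is a surjection $\cA(V)\to\gr\cA_c(V)$. By Lemma \ref{lem:exist}, the composition
\[
\cA(V)\longrightarrow\gr\cA_c(V)\xrightarrow{\ \gr\Phi\ }U^+\otimes\cZ
\]
is the isomorphism of Theorem \ref{thm:main}. So $\gr\Phi$ is bijective, and therefore so is $\Phi$. Finally, the center of $O_c$ is $\F$, because the same is true of $\gr O_c=U^+$.
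\end{proof}

Under the assumptions of Section \ref{sec4}, Lemma \ref{lem:exist} also shows that the entries of $(\pi_u\otimes\id)\mathcal K$ selected in Theorem \ref{thm:pbw} give a PBW basis of $O_c$, in any order.

\appendix
\section{The Drinfeld-Jimbo presentation}\label{apA}
The algebra $U$ is generated by $E_i,F_i$ and commuting invertible elements $k_i$, subject to
\begin{gather*}
k_iE_jk_i^{-1}=q^{(\alpha_i,\alpha_j)}E_j,\qquad k_iF_jk_i^{-1}=q^{-(\alpha_i,\alpha_j)}F_j,\qquad[E_i,F_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}},\\
S_{ij}(E)=S_{ij}(F)=0\quad(i\neq j),\qquad S_{ij}(x)=\sum_{r=0}^{1-a_{ij}}(-1)^r\begin{bmatrix}1-a_{ij}\\r\end{bmatrix}_{q_i}x_i^{1-a_{ij}-r}x_jx_i^r .
\end{gather*}
It is $Q$-graded, and we put $k_\beta=\prod_ik_i^{n_i}$ for $\beta=\sum_in_i\alpha_i$. The $E_i$, the $k_i^{\pm1}$ and the $F_i$ generate subalgebras $U^+$, $U^0$ and $U^-$. Multiplication $U^-\otimes U^0\otimes U^+\to U$ is bijective, and $U^\pm$ are presented by the $q$-Serre relations. The coproduct is given by
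\[
\Delta(E_i)=E_i\otimes1+k_i\otimes E_i,\qquad\Delta(F_i)=F_i\otimes k_i^{-1}+1\otimes F_i,\qquad\Delta(k_i)=k_i\otimes k_i .
\]
The $q$-Serre polynomials are skew-primitive before the Serre relations are imposed \cite[Lemma 4.10]{J}, and they are invariant under $q\mapsto q^{-1}$. Equivalently, for either sign,
\begin{equation}\label{prim}
S_{ij}(x+y)=S_{ij}(x)+S_{ij}(y)\qquad\text{if}\quad y_ax_b=q^{\pm(\alpha_a,\alpha_b)}x_by_a\ \text{ for }a,b\in\{i,j\}.
\end{equation}

\section{Non-degeneracy of the pairing}\label{apB}
For $q$ an indeterminate, non-degeneracy is \cite[Corollary 33.1.5]{L}. We include an argument, in the style of the Gabber-Kac theorem \cite[Theorem 9.11]{Kac}, that covers every $q$ that is not a root of unity. No novelty is claimed.

Since $\dim U^+_\beta=\dim U^-_{-\beta}$, it suffices to show that the radical in $U^+$ is zero. Otherwise, let $s\in U^+_\beta$ be a non-zero element of the radical of minimal height. By minimality and the compatibility of the pairing with $\Delta$, we have $\Delta(s)=s\otimes1+k_\beta\otimes s$, and $[F_i,s]=0$ for all $i$. The square of the antipode therefore multiplies $s$ by $q^{-(\beta,\beta)}$. On the other hand, it acts on all of $U^+_\beta$ by $q^{-2\rho(\beta)}$. So $(\beta,\beta)=2\rho(\beta)>0$, and $(\alpha_i,\beta)>0$ for some $i$.

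Let $H$ be the subalgebra generated by the elements $\ad(E_i)^n(E_j)$ with $j\neq i$, $n\geq0$, where $\ad(E_i)x=E_ix-k_ixk_i^{-1}E_i$. Then $U^+=\sum_nHE_i^n$, and $\ad(E_i)$ is locally nilpotent on $H$ by the $q$-Serre relations. Consider the skew derivation $r_i$ of $U^+$ given by $r_i(E_j)=\delta_{ij}$ and $r_i(xx')=xr_i(x')+r_i(x)k_ix'k_i^{-1}$. It kills $H$. It also kills $s$, as it is a component of $\Delta$ and $\hgt\beta\geq2$. Moreover, $r_i^n(xE_i^n)$ is a non-zero multiple of $x$ for $x\in H$. Hence $s\in H$.

Thus $s$ is killed by $\ad(F_i)$ and by a power of $\ad(E_i)$. It is a lowest weight vector of a finite dimensional $U_{q_i}(sl_2)$-module, so $(\alpha_i,\beta)\leq0$. This is a contradiction.

\end{document}
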